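\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Generator numbers]{Generator numbers: from characteristic subgroups to all subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if every characteristic subgroup of a finite $p$-group can be generated by $k\ge 1$ elements, then every subgroup can be generated by $2k-1$ elements. This replaces the bound of order $k\log k$ that comes from the work of Lubotzky and Mann on powerful $p$-groups. Examples show that, for each prime $p$, the factor $2$ cannot be lowered below $3/2$. The result is a special case of a theorem on arbitrary finite groups, which compares a quotient of a subnormal subgroup with the corresponding quotients of a chain of characteristic subgroups, while keeping track of indices. We deduce linear rank bounds for finite soluble groups and for pro-$p$ groups, and we show that subgroup growth of type at most $n^{\log n}$ in a finitely generated pro-$p$ group is detected by its open characteristic subgroups.
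\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{rank} $\rk(G)$ of a finite group $G$ is the least $r$ such that every subgroup of $G$ can be generated by $r$ elements. For a $p$-group this is the sectional rank, that is, the largest dimension of an elementary abelian section. It is a basic parameter in the theory of $p$-groups and pro-$p$ groups: for example, a pro-$p$ group is $p$-adic analytic precisely when its finite quotients have bounded rank, see \cite{LM2,DDMS}. The definition involves all subgroups, but in practice one often has information only about those which are normal, or invariant under some group of automorphisms. This leads to the problem of bounding $\rk(G)$ in terms of such subgroups.

The standard tool here is due to Lubotzky and Mann \cite{LM1}. If all characteristic subgroups of a finite $p$-group $G$ can be generated by $k$ elements, then $G$ has a powerful characteristic subgroup of index $p^{O(k\log k)}$. Since no subgroup of a powerful $p$-group needs more generators than the group itself, it follows that
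\begin{equation}\label{eqLM}
\rk(G)=O(k\log k);
\end{equation}
see also \cite[Chapter 2]{DDMS}. The qualitative form of this statement is used, for instance, by Lackenby \cite[\S 5]{Lackenby} to find normal subgroups with large homology. We know of no better bound in the literature, even when all normal subgroups are assumed to be $k$-generated, and \eqref{eqLM} leaves open whether the rank is in fact linear in $k$.

More attention has been given to the weaker hypothesis that the \emph{abelian} normal subgroups are $k$-generated. Thompson \cite[III.12.3]{Huppert} proved a quadratic bound for the rank in this situation when $p$ is odd. The later work of MacWilliams and Mann is surveyed and extended by Halasi, Podoski, Pyber and Szab\'o \cite{HPPS}, who ask whether every abelian subgroup is then $2k$-generated. They also ask whether the order of an abelian subgroup is at most the square of the largest order of an abelian normal subgroup. The obstacle in all these problems is that a large subgroup cannot in general be moved into normal position. Replacement theorems, such as those of Alperin and Glauberman \cite{AG}, achieve this only when $p$ is large compared with the nilpotency class or with the subgroup.

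In this paper we show that the rank is linear in $k$, for all primes. Instead of replacing a subgroup by a single normal one, we replace it by a weighted chain of characteristic subgroups. Weighted chains can be averaged, and the main point is to find conditions on them which survive averaging and which still remember the size of a Frattini quotient.

\subsection{Main results and outline}
\noindent We write $d(X)$ for the least number of generators of a group $X$. We prove the following.
\begin{enumerate}
\item If $G$ is a finite $p$-group and $d(N)\le k$ for all characteristic subgroups $N$, where $k\ge1$, then
\[\rk(G)\le 2k-1,\]
see Theorem~\ref{thmRank}. For no prime $p$ can the factor $2$ be replaced by a constant smaller than $3/2$, see Proposition~\ref{propExample}.
\item If $H$ is a subnormal subgroup of any finite group $G$, then $G$ has a characteristic subgroup $N$ with $|H:H'|\le |N:N'|^2$. More generally, if $w$ is an outer commutator word of weight $c\ge2$, then $|H:w(H)|\le |N:w(N)|^c$ for some characteristic $N$, see Corollary~\ref{corMain}.
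\item A finite soluble group whose characteristic subgroups are $k$-generated, where $k\ge 1$, has rank at most $3k-1$, see Corollary~\ref{corSoluble}.
\item The bound in (1) holds for finitely generated pro-$p$ groups. Moreover, such a group $G$ has subgroup growth of type at most $n^{\log n}$ if and only if $d(N)=O(\log|G:N|)$ as $N$ runs over the proper open characteristic subgroups, see Corollaries~\ref{corProp} and~\ref{corGrowth}.
\end{enumerate}
The upper bounds all come from Theorem~\ref{thmMain}.

\begin{remark}
Results (1) and (2) give bounds of the shape asked for in \cite{HPPS}, for all subgroups and not only the abelian ones, but under a stronger hypothesis: we bound the abelian \emph{quotients} of characteristic subgroups, and not only the abelian normal subgroups. We make no claim about the questions of \cite{HPPS} themselves. We also do not determine the best constant in (1), which lies between $3/2$ and $2$.
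\end{remark}

The idea that an extremal object is unique, and hence characteristic, underlies the measuring argument of Chermak and Delgado \cite{CD}. They show that an abelian subgroup of index $n$ in a finite group gives a characteristic abelian subgroup of index at most $n^2$. Khukhro and Makarenko \cite{KM} obtained characteristic subgroups of bounded index satisfying a given outer commutator identity. Those results concern subgroups on which a word vanishes, whereas ours concern the quotient by its values.

Our extremal objects are real filtrations. Their geometry is well known from buildings and from Kempf's theory of instability \cite{Kempf}, and it has been developed for modular lattices by Cornut \cite{Cornut} and by Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}. The material in Section~\ref{secPrelim} belongs to that theory; we prove what we need. The new ingredient is the notion of an admissible pair of filtrations, introduced in Section~\ref{secMain}. We show there that such a pair can be made characteristic and then pushed up a subnormal series, with no loss at any step. Section~\ref{secApp} contains the applications, and Section~\ref{secExample} the examples.

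\section{Notation}\label{secNotation}
\noindent Groups are finite, except in Section~\ref{secProp}, and $p$ is a prime. Logarithms are taken to a fixed base greater than $1$, which is $p$ whenever we count generators of $p$-groups. For a group $X$ we put
\[\Phi_p(X)=X'X^p\quad\text{and}\quad d_p(X)=\log_p|X:\Phi_p(X)|.\]
Thus $d_p(X)\le d(X)$, and if $X$ is nilpotent, then $d(X)=\max_p d_p(X)$. As usual, $O_p(X)$ and $O_{p'}(X)$ are the largest normal $p$-subgroup and $p'$-subgroup of $X$.

An \emph{outer commutator word} of weight $1$ is a variable. If $u$ and $v$ are outer commutator words in disjoint sets of variables, then so is $[u,v]$, and its weight is the sum of their weights. Let $w$ be such a word of weight $c$, and let $N_1,\ldots,N_c$ be normal subgroups of a group. We denote by $w(N_1,\ldots,N_c)$ the iterated commutator subgroup obtained by substituting the $N_i$ for the variables, and we write $w(X)=w(X,\ldots,X)$. The terms of the lower central series and of the derived series of $X$ are of this form. The subgroup $w(N_1,\ldots,N_c)$ is normal, increases with each $N_i$, and lies in each $N_i$. By induction from the identity $[MN,K]=[M,K][N,K]$ for normal subgroups, we also have
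\begin{equation}\label{eqDistr}
w(N_1,\ldots,MN,\ldots,N_c)=w(N_1,\ldots,M,\ldots,N_c)\,w(N_1,\ldots,N,\ldots,N_c).
\end{equation}

\section{Preliminaries}\label{secPrelim}

\subsection{Filtrations}
A \emph{filtration} of a group $X$ is a decreasing family $F=(F_t)_{t\in[0,1]}$ of normal subgroups of $X$ such that $F_0=X$ and $F_t=\bigcap_{s<t}F_s$ for all $t>0$. We do not require $F_1$ to be trivial. We call $F$ \emph{characteristic} if every $F_t$ is characteristic in $X$.

The \emph{weight function} of $F$ is $f(x)=\max\{t: x\in F_t\}$, so that $F_t=\{x\in X: f(x)\ge t\}$. The weight functions of filtrations are exactly the class functions $f\colon X\to[0,1]$ with $f(1)=1$ and $f(xy)\ge\min(f(x),f(y))$ for all $x,y\in X$. They form a closed subset of $[0,1]^X$, and in this way the set of filtrations of $X$ is a compact metric space. The \emph{degree} and the \emph{energy} of $F$ are
\[
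\deg F=\int_0^1\log|F_t|\,dt\quad\text{and}\quad \en F=\int_0^1 2t\log|F_t|\,dt .
\]
Both are continuous in $F$. Indeed, if $F^{(n)}\to F$ and $t$ is not one of the finitely many values of $f$, then $F^{(n)}_t=F_t$ for all large $n$, so bounded convergence applies.

\subsection{Midpoints}
For two filtrations $F$ and $F'$ of $X$, their \emph{midpoint} $F*F'$ is given by
\begin{equation}\label{eqMid}
(F*F')_t=\prod_{\substack{a,b\in[0,1]\\ a+b\ge 2t}}(F_a\cap F'_b).
\end{equation}
The factors are normal in $X$, and only finitely many of them are distinct.

\begin{lemma}\label{lemMid}
If $F$ and $F'$ are filtrations of $X$, then so is $F*F'$, and the following hold.
\begin{enumerate}
\item[\rm(a)] We have $\deg(F*F')=\frac12(\deg F+\deg F')$.
\item[\rm(b)] We have $\en(F*F')\le\frac12(\en F+\en F')$, with equality only if $F=F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0=s_0<s_1<\dots<s_m=1$ so that all values of the two weight functions are among the $s_i$. Put $A_i=F_{s_i}$ and $B_i=F'_{s_i}$ for $0\le i\le m$, and $A_{m+1}=B_{m+1}=1$. For $0\le i,j\le m$ let
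\[
D_{ij}=(A_{i+1}\cap B_j)(A_i\cap B_{j+1})\quad\text{and}\quad n_{ij}=\log|(A_i\cap B_j):D_{ij}|\ge0 .
\]
For a subset $U$ of $\{0,\ldots,m\}^2$ write $P_U=\prod_{(i,j)\in U}(A_i\cap B_j)$. We claim that if $U$ is upward closed for the componentwise order, then
\begin{equation}\label{eqCount}
\log|P_U|=\sum_{(i,j)\in U}n_{ij}.
\end{equation}
This is clear if $U$ is empty. Otherwise let $(i,j)$ be a minimal element of $U$, so that $U'=U\setminus\{(i,j)\}$ is again upward closed. Since $U$ is upward closed, $D_{ij}\le P_{U'}$. By minimality, each $(i',j')\in U'$ has $i'>i$ or $j'>j$, so $P_{U'}\le A_{i+1}B_{j+1}$. Suppose that $x\in A_i\cap B_j$ is written as $x=yz$ with $y\in A_{i+1}$ and $z\in B_{j+1}$. Then $y=xz^{-1}\in B_j$ and $z=y^{-1}x\in A_i$, so $x\in D_{ij}$. It follows that $(A_i\cap B_j)\cap P_{U'}=D_{ij}$. Hence $\log|P_U:P_{U'}|=n_{ij}$, and \eqref{eqCount} follows by induction on $|U|$.

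If $a\in[0,1]$ and $i$ is least with $s_i\ge a$, then $F_a=A_i$ and $F'_a=B_i$. Therefore $F_t$, $F'_t$ and $(F*F')_t$ are the groups $P_U$ for the upward closed sets defined by
\[s_i\ge t,\qquad s_j\ge t,\qquad \tfrac12(s_i+s_j)\ge t,\]
respectively. This description shows that $F*F'$ is a filtration. Integrating \eqref{eqCount} gives
\[
\deg F=\sum_{i,j} n_{ij}s_i,\qquad \deg F'=\sum_{i,j} n_{ij}s_j,\qquad \deg(F*F')=\sum_{i,j} n_{ij}\frac{s_i+s_j}{2},
\]
which proves (a). The three energies are given by the same sums with $s_i$, $s_j$ and $\frac12(s_i+s_j)$ replaced by their squares. Thus
\[
\tfrac12(\en F+\en F')-\en(F*F')=\tfrac14\sum_{i,j} n_{ij}(s_i-s_j)^2\ge0 .
\]
If equality holds, then $n_{ij}=0$ whenever $i\ne j$. In that case \eqref{eqCount} gives $|A_i|=|A_i\cap B_i|=|B_i|$ for all $i$, so $F=F'$. This proves (b).
\end{proof}

\section{From subnormal subgroups to characteristic subgroups}\label{secMain}

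\noindent Throughout this section $w$ is an outer commutator word of weight $c\ge2$, and $\theta=1-1/c$. We treat two cases in parallel, and in each we define a characteristic subgroup $W(X)$ of every group $X$.
\begin{enumerate}
\item[(I)] The word $w$ is arbitrary, and $W(X)=w(X)$.
\item[(II)] The word is $w=[x_1,x_2]$, so $c=2$, and $W(X)=\Phi_p(X)$.
\end{enumerate}
For the rank bounds only Case (II) is needed.

\subsection{Admissible pairs}
A pair $(F,V)$ of filtrations of $X$ is \emph{admissible} if the following hold for all $a,a_1,\ldots,a_c\in[0,1]$:
\begin{enumerate}
\item[(A1)] $w(F_{a_1},\ldots,F_{a_c})\le V_{(a_1+\dots+a_c)/c}$;
\item[(A2)] $F_a\le V_{\theta a}$;
\item[(A3)] in Case (II), $x^p\in V_a$ for all $x\in F_a$.
\end{enumerate}
Taking all the $a_i$ equal to $t$, we see that an admissible pair satisfies
\begin{equation}\label{eqW}
W(F_t)\le V_t\quad\text{for all }t\in[0,1].
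\end{equation}
This is the property we are after. Unlike \eqref{eqW} on its own, the conditions (A1)--(A3) are designed to pass to midpoints and to overgroups.

\begin{lemma}\label{lemAdm}
For every group $X$ the following hold.
\begin{enumerate}
\item[\rm(a)] If $(F,V)$ and $(F',V')$ are admissible pairs on $X$, then so is $(F*F',V*V')$.
\item[\rm(b)] The set of admissible pairs on $X$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\hat F=F*F'$ and $\hat V=V*V'$. Let $t_1,\ldots,t_c\in[0,1]$, and use a bar to denote the arithmetic mean of $c$ numbers. By \eqref{eqDistr} and \eqref{eqMid}, the group $w(\hat F_{t_1},\ldots,\hat F_{t_c})$ is a product of subgroups of the form
\[
w(F_{a_1}\cap F'_{b_1},\ldots,F_{a_c}\cap F'_{b_c}),\qquad\text{where } a_i+b_i\ge2t_i\text{ for all }i.
\]
By (A1) for the two given pairs, such a subgroup lies in $V_{\bar a}\cap V'_{\bar b}$. As $\bar a+\bar b\ge2\bar t$, it lies in $\hat V_{\bar t}$. This proves (A1).

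If $a+b\ge2t$, then $F_a\cap F'_b\le V_{\theta a}\cap V'_{\theta b}\le\hat V_{\theta t}$, which proves (A2).

Now suppose we are in Case (II). The group $\hat F_t$ is generated by elements $x\in F_a\cap F'_b$ with $a+b\ge2t$, and these satisfy $x^p\in V_a\cap V'_b\le\hat V_t$. We have already shown that $[\hat F_t,\hat F_t]\le\hat V_t$. So the image of $\hat F_t$ in $X/\hat V_t$ is abelian and generated by elements of order dividing $p$, and (A3) follows.

(b) It suffices to show that a limit $(F,V)$ of admissible pairs is admissible. Let $\varepsilon>0$, and choose an admissible pair $(F',V')$ whose weight functions differ from those of $(F,V)$ by at most $\varepsilon$ everywhere. Writing $a^-=\max(a-\varepsilon,0)$, we have $F_a\le F'_{a^-}$ and $V'_a\le V_{a^-}$ for all $a$. Apply (A1)--(A3) for $(F',V')$ with the parameters $a^-$ and $a_i^-$. We obtain (A1)--(A3) for $(F,V)$, except that the term $V_u$ on the right is replaced by $V_{\max(u-2\varepsilon,0)}$. Since $V_u=\bigcap_{s<u}V_s$ for $u>0$, letting $\varepsilon\to0$ completes the proof.
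\end{proof}

\subsection{Invariance and extension}
We say that two pairs $(F,V)$ and $(F',V')$, possibly on different groups, have the \emph{same degrees} if $\deg F=\deg F'$ and $\deg V=\deg V'$. A pair is characteristic if both of its filtrations are.

\begin{proposition}\label{propChar}
For every admissible pair on $X$ there is a characteristic admissible pair on $X$ with the same degrees.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of admissible pairs on $X$ with the given degrees. It is non-empty, and it is compact by Lemma~\ref{lemAdm}(b) and the continuity of the degree. So the continuous function $(F,V)\mapsto\en F+\en V$ attains a minimum on $\mathcal S$. Suppose that two different pairs $(F,V)$ and $(F',V')$ attain it. Then $(F*F',V*V')$ lies in $\mathcal S$ by Lemmas~\ref{lemAdm}(a) and~\ref{lemMid}(a), and it gives a strictly smaller value by Lemma~\ref{lemMid}(b). Hence the minimising pair is unique. The natural action of $\Aut(X)$ on pairs of filtrations preserves admissibility, degrees and energies, so it fixes this pair.
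\end{proof}

\begin{proposition}\label{propExt}
Let $X$ be a normal subgroup of $Y$. For every admissible pair on $X$ there is an admissible pair on $Y$ with the same degrees.
\end{proposition}

\begin{proof}
By Proposition~\ref{propChar} we may assume that the given pair $(F,V)$ is characteristic, so that all its terms are normal in $Y$. Define filtrations of $Y$ by
\[\tilde F_0=\tilde V_0=Y,\qquad \tilde F_t=F_t\quad\text{and}\quad \tilde V_t=V_t\quad\text{for }t>0.\]
The degrees are unchanged. Conditions (A2) and (A3) are trivial for $a=0$, and they are inherited from $(F,V)$ for $a>0$. In the same way, (A1) is trivial if all the $a_i$ are zero, and inherited if they are all positive.

In the remaining case some $a_i$ is zero and $a=\max_i a_i$ is positive. The mean $\bar a$ of the $a_i$ is then at most $(c-1)a/c=\theta a$. Since $w(\tilde F_{a_1},\ldots,\tilde F_{a_c})$ lies in each of its arguments, (A2) gives
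\[
w(\tilde F_{a_1},\ldots,\tilde F_{a_c})\le\tilde F_a\le\tilde V_{\theta a}\le\tilde V_{\bar a}.\qedhere
\]
\end{proof}

\subsection{The comparison theorem}
We can now prove the result from which all our bounds follow.

\begin{theorem}\label{thmMain}
Let $H$ be a subnormal subgroup of a finite group $G$. There are a characteristic filtration $F$ of $G$ and a real number $\delta\in(0,1)$ such that
\[
\int_0^1\log|F_t|\,dt=\log|H|\quad\text{and}\quad\int_\delta^1\log|F_t:W(F_t)|\,dt\ \ge\ \frac1c\log|H:W(H)|.
\]
\end{theorem}

\begin{proof}
Define two filtrations of $H$ by
\[
F^0_t=H\quad\text{for all }t,\qquad\qquad V^0_t=\begin{cases}H&\text{if }t\le\theta,\\ W(H)&\text{if }t>\theta.\end{cases}
\]
Conditions (A1) and (A3) hold because every $V^0_t$ contains $W(H)$, and (A2) holds because $\theta a\le\theta$. So $(F^0,V^0)$ is admissible, and its degrees are $\log|H|$ and $\theta\log|H|+\frac1c\log|W(H)|$.

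Choose a series $H=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_n=G$. Apply Proposition~\ref{propExt} at each step, and then apply Proposition~\ref{propChar} to $G$. This produces a characteristic admissible pair $(F,V)$ on $G$ with the same degrees as $(F^0,V^0)$. In particular,
\begin{equation}\label{eqDeg}
\deg F=\log|H|\quad\text{and}\quad\deg F-\deg V=\frac1c\log|H:W(H)|.
\end{equation}

Let $s$ be the least positive value of the weight function of $F$, and put $\delta=\theta s$. The filtration $F$ is constant on $(0,s]$. So for $0<t\le\delta$ we have $F_t=F_{t/\theta}\le V_t$ by (A2), and hence $\log|F_t|-\log|V_t|\le0$. For every $t$ we have $\log|F_t|-\log|V_t|\le\log|F_t:W(F_t)|$ by \eqref{eqW}. Therefore
\[
\deg F-\deg V=\int_0^1\bigl(\log|F_t|-\log|V_t|\bigr)\,dt\le\int_\delta^1\log|F_t:W(F_t)|\,dt,
\]
and the theorem follows from \eqref{eqDeg}.
\end{proof}

\begin{corollary}\label{corMain}
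Let $H$ be a subnormal subgroup of a finite group $G$.
\begin{enumerate}
\item[\rm(a)] There is a characteristic subgroup $N$ of $G$ with $|H:W(H)|\le|N:W(N)|^c$. The inequality can be made strict if $H\ne W(H)$.
\item[\rm(b)] Let $\psi\colon[0,\infty)\to\mathbb R$ be concave, and suppose that $\log|N:W(N)|\le\psi(\log|G:N|)$ for every characteristic subgroup $N$ of $G$. Then $\log|H:W(H)|\le c\,\psi(\log|G:H|)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ and $\delta$ be as in Theorem~\ref{thmMain}. For (a), choose $N$ among the $F_t$ with $|N:W(N)|$ as large as possible. Then $\log|H:W(H)|\le c(1-\delta)\log|N:W(N)|$, which gives both assertions. For (b), note that $\int_0^1\log|G:F_t|\,dt=\log|G:H|$. The function $\log|F_t:W(F_t)|$ is non-negative and $F$ has finitely many distinct terms, so Jensen's inequality yields
\[
\frac1c\log|H:W(H)|\le\int_0^1\psi(\log|G:F_t|)\,dt\le\psi(\log|G:H|).\qedhere
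\]
\end{proof}

\begin{remark}
Subnormality cannot be omitted: if $G$ is non-abelian simple, then $N=N'$ for every normal subgroup $N$, while $G$ has non-trivial abelian subgroups. On the other hand, the bounds do not depend on the subnormal defect of $H$, because Proposition~\ref{propExt} preserves the degrees exactly.
\end{remark}

\section{Rank bounds}\label{secApp}

\noindent We now apply Corollary~\ref{corMain} in Case (II), where $\log_p|X:W(X)|=d_p(X)$. Part (a) then says that if $k\ge1$ is an integer and $d_p(N)\le k$ for all characteristic subgroups $N$ of $G$, then
\begin{equation}\label{eqdp}
d_p(H)\le2k-1\quad\text{for all subnormal subgroups $H$ of $G$.}
\end{equation}

\subsection{Nilpotent groups}

\begin{theorem}\label{thmRank}
Let $G$ be a finite $p$-group or, more generally, a finite nilpotent group. If every characteristic subgroup of $G$ can be generated by $k\ge1$ elements, then $\rk(G)\le2k-1$.
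\end{theorem}

\begin{proof}
Every subgroup $H$ of $G$ is subnormal and satisfies $d(H)=\max_p d_p(H)$, so this follows from \eqref{eqdp}.
\end{proof}

Since the hypothesis involves only characteristic subgroups, the theorem applies whenever one can bound the number of generators of the normal subgroups that are invariant under a given group of automorphisms.

\subsection{Soluble groups}
Here we use three published results.

First, if $X$ is $p$-soluble with $O_{p'}(X)=1$ and $P=O_p(X)$, then $X/P$ acts faithfully on $P/\Phi_p(P)$; this is due to Hall and Higman \cite[Lemma 1.2.5]{HH}.

Second, Giudici, Glasby, Li and Verret \cite[Theorem 1]{GGLV} show that a completely reducible subgroup of $\GL_n(p)$, with $n\ge1$, has at most $(\varepsilon_pn-1)/(p-1)$ composition factors of order $p$. Here $\varepsilon_p=p/(p-1)$ if $p$ is a Fermat prime, and $\varepsilon_p=1$ otherwise, including when $p=2$. This bound is always less than $n$.

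Third, Kov\'acs \cite{Kovacs} proves that a finite soluble group whose Sylow subgroups are all $r$-generated can be generated by $r+1$ elements.

\begin{corollary}\label{corSoluble}
Let $G$ be a finite group and let $k\ge1$ be an integer.
\begin{enumerate}
\item[\rm(a)] If $G$ is $p$-soluble and $d_p(N)\le k$ for all characteristic subgroups $N$, then every $p$-subgroup of $G$ can be generated by $3k-2$ elements.
\item[\rm(b)] If $G$ is soluble and $d(N/N')\le k$ for all characteristic subgroups $N$, then $\rk(G)\le3k-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Characteristic subgroups of $G/O_{p'}(G)$ have characteristic preimages in $G$, so the hypothesis passes to this quotient. Every $p$-subgroup of $G$ embeds in it, so we may assume that $O_{p'}(G)=1$ and $G\neq1$. Then $P=O_p(G)$ is non-trivial, and $n=d_p(P)\le k$.

The group $G/P$ acts faithfully on $P/\Phi_p(P)\cong\F_p^n$. The kernel of its action on the direct sum of the composition factors of this module is a normal $p$-subgroup of $G/P$, and hence is trivial. So $G/P$ is isomorphic to a completely reducible subgroup of $\GL_n(p)$. As it is $p$-soluble, its Sylow $p$-subgroups have order at most $p^{n-1}$.

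Now let $Q$ be a $p$-subgroup of $G$. Since $Q\cap P$ is subnormal in $G$, \eqref{eqdp} gives
\[d(Q)\le d(Q\cap P)+d(QP/P)\le(2k-1)+(k-1).\]

(b) By (a), applied to all primes, the Sylow subgroups of every subgroup of $G$ can be generated by $3k-2$ elements. Now apply the theorem of Kov\'acs.
\end{proof}

\subsection{Pro-$p$ groups}\label{secProp}
In this subsection $G$ is a finitely generated pro-$p$ group, subgroups are closed, and generation is topological. We use the standard facts that the Frattini subgroup of an open subgroup is open, and that the open characteristic subgroups form a base of neighbourhoods of the identity, see \cite[Chapter 1]{DDMS}.

\begin{corollary}\label{corProp}
Let $G$ be a finitely generated pro-$p$ group.
\begin{enumerate}
\item[\rm(a)] If every open characteristic subgroup of $G$ can be generated by $k\ge1$ elements, then every closed subgroup can be generated by $2k-1$ elements.
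\item[\rm(b)] Let $\psi\colon[0,\infty)\to\mathbb R$ be concave. If $d(N)\le\psi(\log_p|G:N|)$ for all open characteristic subgroups $N$, then $d(H)\le2\psi(\log_p|G:H|)$ for all open subgroups $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be an open characteristic subgroup of $G$. A characteristic subgroup of $G/K$ has an open characteristic preimage of the same index, so both hypotheses pass to the finite $p$-group $G/K$. For a closed subgroup $H$ we have $d(H)=\sup_K d(HK/K)$, so (a) follows from Theorem~\ref{thmRank}. If $H$ is open, choose $K$ inside its Frattini subgroup. Then $d(H)=d(H/K)$, and (b) follows from Corollary~\ref{corMain}(b).
\end{proof}

Let $a_m(G)$ denote the number of open subgroups of index $p^m$ in $G$. The subgroup growth of $G$ has type at most $n^{\log n}$ precisely when $\log_p a_m(G)=O(m^2)$. It is a standard consequence of the counting arguments recalled below that this is equivalent to a logarithmic bound on $d(H)$ for \emph{all} open subgroups $H$, cf.\ \cite{LS}. We can now restrict to the characteristic ones.

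\begin{corollary}\label{corGrowth}
For a finitely generated pro-$p$ group $G$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] There is a constant $C$ such that $\log_p a_m(G)\le Cm^2$ for all $m\ge1$.
\item[\rm(b)] There are constants $\alpha,\beta\ge0$ such that $d(N)\le\alpha+\beta\log_p|G:N|$ for all open characteristic subgroups $N$.
\end{enumerate}
If {\rm(b)} holds, then $a_m(G)\le p^{2\alpha m+\beta m(m-1)}$ for all $m$.
\end{corollary}

\begin{proof}
Assume (b). By Corollary~\ref{corProp}(b), an open subgroup of index $p^i$ needs at most $2\alpha+2\beta i$ generators, so it has at most $p^{2\alpha+2\beta i}$ maximal subgroups. Every open subgroup of index $p^{i+1}$ is maximal in one of index $p^i$. Multiplying over $0\le i<m$ gives the stated bound, and hence (a).

Conversely, assume (a), where we may take $C\ge0$. Let $N$ be open of index $p^m$ with $m\ge1$, and put $d=d(N)$. If $d>m$, then the Frattini quotient of $N$ has at least $p^{m(d-m)}$ subgroups of index $p^m$. Their preimages have index $p^{2m}$ in $G$, so $m(d-m)\le4Cm^2$. In all cases $d\le(4C+1)m$, and (b) holds with $\alpha=d(G)$ and $\beta=4C+1$.
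\end{proof}

\section{A lower bound for the constant}\label{secExample}

\noindent It is known from examples of Alperin and Glauberman that abelian subgroups of $p$-groups can be larger than all abelian normal subgroups, see the discussion in \cite{HPPS}. The following groups are in the same spirit, but they allow us to control the abelian quotients of all normal subgroups.

\begin{proposition}\label{propExample}
Let $m\ge3$ be a power of $p$. There is a finite $p$-group $G$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The group $G$ has an elementary abelian subgroup of rank $m+\lfloor m/2\rfloor$.
\item[\rm(b)] Every normal subgroup $M$ of $G$ satisfies $d(M)\le m+2$ and $|M:M'|\le mp^{m+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=\F_p^m$, with coordinates indexed by $\Z/m\Z$, and define a bilinear map $b\colon R\times R\to R$ by $b(x,x')_i=x_ix'_{i+1}$. The set $B=R\times R$ is a group under
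\[(x,y)(x',y')=(x+x',\ y+y'+b(x,x')).\]
The commutator of these two elements is the central element $(0,\,b(x,x')-b(x',x))$. Shifting the coordinates cyclically in both factors defines an automorphism $\sigma$ of $B$ of order $m$. We take $G=B\rtimes\langle\sigma\rangle$.

(a) The set $I=\{0,2,4,\ldots,2\lfloor m/2\rfloor-2\}$ contains no two consecutive residues modulo $m$. So $b(x,x')=0$ whenever $x$ and $x'$ are supported on $I$. The pairs $(x,y)$ with $x$ supported on $I$ therefore form an elementary abelian subgroup of rank $m+\lfloor m/2\rfloor$.

(b) Put $M_0=M\cap B$, and let $U\le R$ be the image of $M_0$ under $(x,y)\mapsto x$. Then $|M_0|\le p^{\dim U+m}$. We claim that $|M_0'|\ge p^{\dim U-1}$, which is clear if $U=0$. Otherwise the $p$-group $\langle\sigma\rangle$ fixes a non-zero vector of the invariant subspace $U$, so $U$ contains $e=(1,\ldots,1)$. For each $x\in U$, the group $M_0'$ then contains $(0,\,b(x,e)-b(e,x))$, and
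\[(b(x,e)-b(e,x))_i=x_i-x_{i+1}.\]
This linear map of $x$ has kernel $\langle e\rangle$, and the claim follows. Hence $|M_0:M_0'|\le p^{m+1}$, and in particular $d(M_0)\le m+1$. Since $M/M_0$ is cyclic of order at most $m$, both bounds follow.
\end{proof}

Letting $m$ tend to infinity for a fixed prime $p$, we see that neither the factor $2$ in Theorem~\ref{thmRank} nor the exponent $2$ in the inequality $|H:H'|\le|N:N'|^2$ can be replaced by a constant less than $3/2$. This remains so if $N$ is allowed to be any normal subgroup and $H$ is required to be elementary abelian. We do not know whether $3/2$ is the true constant.

\end{document}
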